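\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem*{resumo}{Abstract}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{OBS}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\disc}{disc}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}

\title{Singularities, components and genus of the $p$-divisor of a generic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{resumo}\normalfont
Let $X$ be a smooth projective surface in characteristic $p>0$. We prove that the $p$-divisor of a generic foliation in a linear system generating $2$-jets is an integral curve whose only singularities are nodes, at the singular points of the foliation, and cusps $y^2=x^p$ (ordinary cusps if $p=2$). We count the cusps and compute the genus. This applies to plane foliations of every degree $d\geq2$, for every $p$. Fermat surfaces show that $1$-jets do not suffice, even for reducedness. On Hirzebruch surfaces we show that the generic $p$-divisor is reduced exactly when the canonical divisor of the foliation is nef, and in all these cases we determine its components and singularities.
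\end{resumo}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Jouanolou \cite{Jou}, invariant algebraic curves are exceptional among foliations of degree at least two on the complex projective plane. Pereira \cite{Per} observed that in characteristic $p>0$ they are the rule. If a vector field $v$ generates a foliation $\F$ on a smooth surface $X$, then $v^p$ is again a vector field. Either $v\wedge v^p=0$, and $\F$ is called \textbf{$p$-closed}, or $v\wedge v^p$ vanishes on a divisor
\[
\Delta_\F\sim pK_\F+N_\F=(p+1)K_\F-K_X,
\]
the \textbf{$p$-divisor} of $\F$. This divisor contains all invariant curves, and its reduced components are invariant. Mendson raised the following problem in \cite[Problem 1]{Men} and \cite[Problem 1]{MenJ}.

\begin{pro}
Describe the $p$-divisor of a generic foliation on a smooth surface. In particular, decide whether it is reduced and whether it is irreducible.
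\end{pro}

The main theorems of \cite{Men} give reducedness in two situations. The first is that of foliations of degree $d$ on $\PP^2$ with $d=1$ or $p\nmid d-1$. The second is that of foliations on the Hirzebruch surface $\Sigma_n$ with $K_\F\equiv aF+bM_n$, where each of $a,b\geq0$ is zero or prime to $p$ (see Section~\ref{notation} for the notation). Mendson and Pereira \cite{MP} applied these results to the space of holomorphic foliations on projective spaces. Irreducible $p$-divisors have been found among the Jouanolou foliations, in degree two under congruence conditions on $p$ and in odd degree for $p=2$, and in some other families in characteristic two \cite{MenJ,FM}. It is also known that an invariant curve can be singular at a regular point of the foliation; see \cite{MenJ} and the work of Fassarella, Mendson, dos Santos and Touzet \cite{FMST}.

We remove all arithmetic conditions from the theorems of \cite{Men}, and we determine every singular point of the generic $p$-divisor. Singularities at regular points of the foliation turn out to be a generic phenomenon. By a \textbf{cusp} we mean a curve germ formally isomorphic to $y^2=x^p$ if $p>2$, and to $y^2=x^3$ if $p=2$. We put $\iota=1$ if $p>2$ and $\iota=2$ if $p=2$. The ground field is algebraically closed, of any characteristic $p>0$.

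\begin{theorem}\label{plane}
The $p$-divisor of a generic foliation of degree $d\geq2$ on $\PP^2$ is reduced and irreducible, of geometric genus $p(d-1)^2-2$. Its singularities are $d^2+d+1$ nodes, at the singular points of the foliation, and $(d-1)\big(p(d-1)+d+2\big)/\iota$ cusps.
\end{theorem}

This is a special case of a Bertini theorem valid on every surface. A space $W$ of sections of a vector bundle $E$ \textbf{generates $r$-jets} if $W\to E_q/\mm_q^{r+1}E_q$ is onto for every point $q$.

\begin{theorem}\label{general}
Let $X$ be a smooth projective surface, $L$ a line bundle, and $W\subset H^0(X,T_X\otimes L)$ a subspace that generates $2$-jets. A generic element of $W$ defines a foliation $\F$ with $K_\F=L$ which is not $p$-closed, and:
\begin{enumerate}[(i)]
\item $\Delta_\F$ has a node at each singular point of $\F$;
\item the other singular points of $\Delta_\F$ are exactly $K_\F\cdot\Delta_\F/\iota$ cusps;
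\item $\Delta_\F$ is reduced and irreducible, of geometric genus $pK_\F^2-c_2(X)+1$.
\end{enumerate}
In particular, this holds for a generic foliation with normal bundle $\OO_X(m)$, $m\geq4$, on any smooth surface $X\subset\PP^N$.
\end{theorem}

The hypothesis does not depend on $p$, and the constants $2$ and $4$ cannot be lowered. For $m=3$ the forms in $H^0(X,\Omega^1_X(3))$ generate $1$-jets. Yet the generic $p$-divisor is a triangle when $X$ is a plane. When $p\geq3$ and $X$ is the Fermat surface of degree $p+1$, it is not even reduced, although $K_\F$ is very ample (Proposition~\ref{fermat}).

On Hirzebruch surfaces we can do without any hypothesis on jets. One more singularity appears: a \textbf{contact} is a germ formally isomorphic to $y(y-x^p)=0$.

\begin{theorem}\label{hirz}
Let $\F$ be a generic foliation on $\Sigma_n$ with $K_\F\equiv aF+bM_n$. If $n=0$, order the rulings so that $a\geq b$. Then $\F$ is not $p$-closed and has reduced $p$-divisor if and only if $K_\F$ is nef, that is, $a,b\geq0$. In this case $\Delta_\F$ has a node at each singular point of $\F$, and its components and remaining singularities are as follows.
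\begin{enumerate}[(i)]
\item If $b\geq1$ and $a\geq n$, then $\Delta_\F$ is irreducible of geometric genus $pK_\F^2-3$. There are $K_\F\cdot\Delta_\F/\iota$ cusps.
\item If $b\geq1$ and $a<n$, then $\Delta_\F=M+C$, with $C$ irreducible of geometric genus $pK_\F^2-a-2$. There are $a$ contacts, all on $M$, and $(K_\F\cdot\Delta_\F-2a)/\iota$ cusps.
\item If $b=0$ and $a\geq\max(n,1)$, then $\Delta_\F$ consists of $a+2$ fibers and an irreducible bisection of geometric genus $a-1$. There are $2a/\iota$ cusps.
\item If $b=0$ and $a<\max(n,1)$, then $\Delta_\F$ consists of $a+2$ fibers and two sections, one of which is $M$ if $n>0$. There are $a$ contacts.
\end{enumerate}
\end{theorem}

When $K_\F\cdot M<0$ and $b\geq1$, we compute the generic multiplicity of $M$ in $\Delta_\F$ (Proposition~\ref{nonnef}). We do not give a full list of singularities in the non-reduced cases.

The main difficulty is that the singularity of $\Delta_\F$ at a point depends on a jet of $v$ of order about $p$, and a given linear system does not control such jets. The proofs in \cite{Men} pull back explicit examples by ramified covers, which is the origin of the conditions on $p$. We argue locally instead. Rescaling the coordinates at a point degenerates suitable five-dimensional families in $W$ to a single family of Riccati equations, whose $p$-curvature can be analysed for all $p$ at once. It follows that singularities worse than a cusp at a given point occur only in codimension at least three.

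\subsection{Organization of the paper}
Section~\ref{notation} lists the notation. Section~\ref{local} describes the $p$-divisor locally and counts its cusps. Section~\ref{riccati} proves the codimension estimate. Theorems~\ref{plane} and~\ref{general} are proved in Section~\ref{surfaces}, which also treats the Fermat surfaces. Theorem~\ref{hirz} is proved in Section~\ref{ruled}.

\section{Notation}\label{notation}

\begin{itemize}
\item $k$ is an algebraically closed field of characteristic $p>0$, and $X$ is a smooth connected projective surface over $k$.
\item A foliation with canonical divisor $K_\F=L$ is given by a section $v$ of $T_X\otimes L$ with finitely many zeros, up to a scalar. Its normal bundle is $N_\F=L-K_X$, so $T_X\otimes L\cong\Omega^1_X\otimes N_\F$.
\item \emph{Generic} means belonging to a suitable nonempty Zariski open set.
\item In local coordinates, $s_v$ is defined by $v\wedge v^p=s_v\,\partial_x\wedge\partial_y$, and $\Delta_v=\{s_v=0\}$.
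\item $\tau(s)=\dim_k k[[x,y]]/(s,s_x,s_y)$ is the Tjurina number of $s$.
\item $\disc(a_0+a_1y+a_2y^2)=a_1^2-4a_0a_2$.
\item $\Sigma_n=\PP(\OO_{\PP^1}\oplus\OO_{\PP^1}(n))$. We write $F$ for a fiber of the ruling, and $M$, $M_n$ for disjoint sections with $M^2=-n$ and $M_n^2=n$.
\end{itemize}

\section{The local structure of the \texorpdfstring{$p$}{p}-divisor}\label{local}

We use two classical identities (see \cite[Section 5]{Katz}). The first says that $(fv)^p-f^pv^p$ is a multiple of $v$. Hence $s_{fv}=f^{p+1}s_v$, and $v\mapsto s_v$ is a homogeneous polynomial map of degree $p+1$ from $H^0(X,T_X\otimes L)$ to $H^0(X,(p+1)L-K_X)$. The second is Jacobson's formula: $(v+w)^p-v^p-w^p$ is a linear combination of iterated brackets of $v$ and $w$, whose part linear in $w$ is $\ad_v^{p-1}(w)$.

An invariant curve is tangent to both $v$ and $v^p$, so it lies in $\Delta_v$. If $v=\partial_x+g\partial_y$, then $v^p=\psi\partial_y$ with $\psi=s_v$, and the relation $[v,v^p]=0$ reads
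\begin{equation}\label{flat}
\psi_x=g_y\psi-g\psi_y .
\end{equation}
Thus $v(\psi)\in(\psi)$, and the components of multiplicity one of $\Delta_v$ are invariant.

As in \cite{Men}, a zero of $v$ is \textbf{$p$-reduced} if the eigenvalues $\lambda,\mu$ of the linear part satisfy $\lambda\mu^p-\lambda^p\mu\neq0$. In coordinates which diagonalize the linear part, $s_v\equiv(\lambda\mu^p-\lambda^p\mu)xy \bmod \mm^3$. So $\Delta_v$ has a node at such a point.

\subsection{Regular points of the foliation}

The following normal form is known. It appears in work of McQuillan and is used in \cite{MenJ,FMST}. We include a proof.

\begin{lemma}\label{normal}
A formal vector field with $v(0)\neq0$ can be brought, by a change of coordinates and multiplication by a unit, to the form
\[
v=\partial_x+x^{p-1}h(x^p,y)\,\partial_y,\qquad h\in k[[u,y]].
\]
For a field of this form, $s_v$ equals $h(x^p,y)$ times a unit.
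\end{lemma}

\begin{proof}
We may assume $v=\partial_x+g\partial_y$ with $g(0)=0$. A monomial $cx^iy^j$ of $g$ with $p\nmid i+1$ is removed by taking $y-cx^{i+1}y^j/(i+1)$ as the new second coordinate. This changes no other term of degree at most $i+j$. Induction on the degree gives the normal form.

Next, $v(hf)=hD(f)$ for all $f$, where $D=v+x^{p-1}h_y$. Hence $s_v=v^{p-1}(x^{p-1}h)=hD^{p-1}(x^{p-1})$. Since $D(x^if)\equiv ix^{i-1}f\bmod x^i$, the last factor is congruent to $(p-1)!$ modulo $x$.
\end{proof}

\begin{dfn}
A point $q$ is \textbf{bad} for $v$ if $v(q)\neq0$, $s_v\in\mm_q^2$, and the germ $\{s_v=0\}$ at $q$ is not a cusp. The case $s_v=0$ is included.
\end{dfn}

\begin{lemma}\label{closed}
Consider formal vector fields with $v(0)\neq0$.
\begin{enumerate}[(i)]
\item If $p>2$, the origin is bad if and only if $\tau(s_v)>p$.
\item For every $p$, being bad is a closed condition on a jet of $v$ of fixed finite order.
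\item If $\Delta_v$ is a cusp, then in the coordinates of Lemma~\ref{normal} it has an equation $x^p=\phi(y)$ with $\ord\phi'=\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p>2$. By Lemma~\ref{normal}, $\tau(s_v)=p\ell$, where $\ell=\dim k[[u,y]]/(h,h_y)$. We have $\ell=0$ if and only if $s_v\notin\mm^2$. We have $\ell=1$ if and only if $h(0)=h_y(0)=0$ and $h_u(0)h_{yy}(0)\neq0$. In that case $h$ is a unit times $u-\phi(y)$ with $\ord\phi=2$, so $\Delta_v$ is a cusp. Conversely, a cusp has $\tau=p$. This proves (i) and (iii). By Nakayama's lemma, $\tau(s)>p$ if and only if $(s,s_x,s_y)+\mm^{p+1}$ has colength greater than $p$. This is a rank condition on a finite jet, which proves (ii).

Let $p=2$ and $s_v\in\mm^2$. By Lemma~\ref{normal}, the quadratic part of $s_v$ is a square. So in any coordinates $s_v=\alpha x^2+\beta y^2+s_3(x,y)+\cdots$, with $s_3$ a cubic form. The germ is an ordinary cusp if and only if $s_3(\sqrt\beta,\sqrt\alpha)^2\neq0$, and this expression is a polynomial in the coefficients. This proves (ii). For a cusp in the coordinates of Lemma~\ref{normal}, the criterion forces $h_u(0)\neq0$, since $s_3$ has no term in $x^3$. The equation then takes the form $x^2=\phi(y)$, and the criterion says that $y^3$ occurs in $\phi$. Hence $\ord\phi'=2$.
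\end{proof}

\subsection{Counting the cusps}

The next computation is a form of the index formula for invariant curves (see \cite[Chapter 2]{Bru}, and \cite{FMST} for arbitrary characteristic).

\begin{prop}\label{count}
Let $\F$ be a foliation on $X$ which is not $p$-closed and has only $p$-reduced singularities. Suppose that the singular points of $\Delta=\Delta_\F$ at regular points of $\F$ are $\kappa$ cusps and $t$ contacts. If $\widetilde\Delta$ is the normalization of $\Delta$, then
\[
\iota\kappa+2t=K_\F\cdot\Delta,\qquad
\chi(\OO_{\widetilde\Delta})=c_2(X)-pK_\F^2+t.
\]
\end{prop}

\begin{proof}
Write $K=K_\F$ and $\chi=\chi(\OO_{\widetilde\Delta})$. The number of singular points of $\F$ is
\[
e=c_2(T_X\otimes K)=c_2(X)-K_X\cdot K+K^2.
\]
The curve $\Delta$ is reduced, hence invariant. So $v$ induces a rational section of $T_{\widetilde\Delta}\otimes K$ which is nonzero on every component. This section has neither a zero nor a pole on a smooth branch through a regular point of $\F$. It has a simple zero on each of the two branches through a singular point of $\F$.

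A cusp $x^p=\sum\phi_iy^i$ as in Lemma~\ref{closed}(iii) is normalized by $y=\sigma^p$, $x=\sum\phi_i^{1/p}\sigma^i$. Since $v(x)=1$, the induced field is $(dx/d\sigma)^{-1}\partial_\sigma$, which has a pole of order $\iota$. Taking degrees,
\[
2\chi+K\cdot\Delta=2e-\iota\kappa .
\]
The $\delta$-invariants of a node, a cusp and a contact are $1$, $\iota(p-1)/2$ and $p$. As $\Delta+K_X\sim(p+1)K$, adjunction gives
\[
-2\chi=(p+1)K\cdot\Delta-2e-\iota(p-1)\kappa-2pt .
\]
Adding the two equations yields the first formula. It follows that $\chi=e-K\cdot\Delta+t$, which is the second.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-divisor for a family of Riccati equations}\label{riccati}

For $c\in k^5$ put
\[
v_c=\partial_x+g\,\partial_y,\qquad g=c_0+c_1x+c_2y+c_3xy+c_4y^2 .
\]

\begin{prop}\label{model}
For every $p$, the set of $c\in k^5$ such that the origin is bad for $v_c$ has dimension at most $2$.
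\end{prop}

\begin{proof}
Write $v_c^p=\psi\partial_y$. Suppose first that $p=2$, so that $\psi=g_x+gg_y$. The equations $\psi(0)=\psi_y(0)=0$ say that $c_1=c_0c_2$ and $c_3=c_2^2$. On this irreducible threefold,
\[
\psi=c_2(c_0c_2^2x^2+c_4y^2)+c_2^2(c_2^2x^2y+c_4xy^2).
\]
For $c_2=c_4=1$ and $c_0\neq0,1$, the cubic part does not vanish at $(1,\sqrt{c_0})$, so the germ is a cusp. The bad set is therefore a proper closed subset of the threefold.

From now on let $p>2$. If $f$ has degree at most two in $y$, with coefficients in $k[x]$, then
\begin{equation}\label{sl2}
(f\partial_y)^p=\disc(f)^{(p-1)/2}f\partial_y .
\end{equation}
Indeed, it is enough to check this for constant coefficients and nonzero discriminant. Then $f\partial_y$ is conjugate under $\mathrm{PGL}_2$ to $\lambda y\partial_y$ with $\lambda^2=\disc(f)$, and the identity is clear. By \eqref{sl2} and Jacobson's formula,
\[
\psi=\psi_0(x)+\psi_1(x)y+\psi_2(x)y^2 .
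\]
Let $Q=\disc(\psi)=\psi_y^2-2\psi\psi_{yy}\in k[x]$. Differentiating and using \eqref{flat} gives $Q'=0$, so $Q\in k[x^p]$. This is the familiar fact that the characteristic polynomial of the $p$-curvature of a connection is horizontal.

Let $(x_0,y_0)$ be a bad point. We claim that
\begin{equation}\label{double}
(x-x_0)^{2p}\mid Q .
\end{equation}
Both $\psi$ and $\psi_y$ vanish at the point, and there are two possibilities.
\begin{enumerate}[(a)]
\item $\psi_2(x_0)\neq0$. Then $y_0$ is the unique root of $\psi(x_0,y)$. By \eqref{flat}, we have locally $(\psi,\psi_x,\psi_y)=(\psi_y,Q)$. Thus $\ord_{x_0}Q=\tau>p$, and \eqref{double} follows.
\item $\psi_2(x_0)=0$. Then $x-x_0$ divides $\psi$. By \eqref{flat}, any power of $x-x_0$ dividing $\psi$ also divides $\psi_x$. Hence $(x-x_0)^p\mid\psi$, and \eqref{double} follows again.
\end{enumerate}
To find the degree of $Q$ we give weights to $x$ and $y$. If $v_c$ is a field $w$ of weight $1$ plus terms of lower weight, then $v_c^p$ is $w^p$ plus terms of weight less than $p$.

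\medskip
\noindent\textbf{Case $c_3=0$.}
Suppose $c_1c_4\neq0$, and give $x,y$ the weights $2,1$. Then $w=(c_1x+c_4y^2)\partial_y$, and by \eqref{sl2} the leading term of $Q$ is $(-4c_1c_4x)^p$. By \eqref{double} there is no bad point.

If $c_1=0$, then $\partial_x$ commutes with $g\partial_y$, and $Q=(c_2^2-4c_0c_4)^p$. If $c_4=0$, then $\psi_2=0$ and $\psi_1=c_2^p$, so $Q=c_2^{2p}$. In each of these two three-dimensional families, \eqref{double} imposes a nontrivial equation.

\medskip
\noindent\textbf{Case $c_3\neq0$.}
The family is stable under translations of the plane. Translating first $y$ and then $x$, we can make $c_1=c_2=0$. It therefore suffices to show that the pairs formed by a polynomial $g=c_0+c_3xy+c_4y^2$ with $c_3\neq0$ and a bad point $(x_0,y_0)$ form a set of dimension at most $2$.

The weights $1,0$ show that $\psi=c_3^px^py+(\text{terms of lower degree in }x)$. The involution $(x,y)\mapsto(-x,-y)$ sends $v_c$ to $-v_c$, so $Q$ is even. Consequently
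\[
Q=c_3^{2p}x^{2p}+Q_0(c_0,c_3,c_4).
\]
The polynomial $Q_0$ is nonzero, because it specializes to $(-4c_0c_4)^p$ at $c_3=0$. By \eqref{double}, a bad point has $x_0=0$ and $Q_0=0$.

In situation (a), $y_0$ is determined by $g$, so these pairs form a set of dimension at most $2$. In situation (b), $\psi=c_3^px^py$, and \eqref{flat} gives $0=yg_y-g=c_4y^2-c_0$. Only the two parameters $c_3$ and $y_0$ remain.
\end{proof}

We now transfer this estimate to other linear systems. A homogeneous vector field is an \textbf{initial term} of a space $W$ of formal vector fields if it is the part of lowest degree of some element of $W$.

\begin{prop}\label{transfer}
Let $W$ be a finite-dimensional space of formal vector fields. Suppose that $r$ of the five fields
\[
\partial_y,\quad x\partial_y,\quad y\partial_y,\quad xy\partial_y,\quad y^2\partial_y
\]
are initial terms of $W$. Then the set of $v\in W$ such that $v(x)$ is a unit and the origin is bad has codimension at least $r-2$ in $W$.
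\end{prop}

\begin{proof}
For each of the $r$ monomials $m$ choose $w_m\in W$ with initial term $m\partial_y$. These fields are linearly independent, and $w_m(x)$ vanishes at the origin. It is enough to prove, for each $v\in W$ with $v(x)$ a unit, that
\[
Z_1=\Big\{c\in k^r:\ \text{the origin is bad for } v+\sum c_mw_m\Big\}
\]
has dimension at most $2$. After scaling, we may assume $v(0)=\partial_x+\lambda\partial_y$.

For $w=A\partial_x+B\partial_y$ put $w^{(t)}=A(tx,ty)\partial_x+B(tx,ty)\partial_y$. For $t\neq0$ this is $t$ times the pull-back of $w$ by a homothety. So the origin is bad for $w^{(t)}$ if and only if it is bad for $w$. Consider
\[
V(t,c)=v^{(t)}+\sum c_m\,t^{-\deg m}\,w_m^{(t)} .
\]
Its Taylor coefficients are polynomials in $(t,c)$, and it never vanishes at the origin. By Lemma~\ref{closed}, the set $Z\subset k\times k^r$ where the origin is bad is closed. Its fiber over $t=1$ is $Z_1$. Its fiber $Z_0$ over $t=0$ has dimension at most $2$ by Proposition~\ref{model}, because $V(0,c)=\partial_x+(\lambda+\sum c_mm)\partial_y$.

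Write $t\cdot c=(t^{\deg m}c_m)_m$, so that $V(t,t\cdot c)=V(1,c)^{(t)}$. Let $Y$ be an irreducible component of $Z_1$. The closure of $\{(t,t\cdot c):t\neq0,\ c\in Y\}$ is an irreducible subvariety of $Z$ of dimension $\dim Y+1$. It meets $\{t=0\}$, since $t\cdot c$ is polynomial in $t$. By Krull's principal ideal theorem, $\dim Y\leq\dim Z_0\leq2$.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-divisor for foliations on projective surfaces}\label{surfaces}

With the Hirzebruch surfaces in mind, we work with a condition weaker than the generation of $2$-jets.

\begin{dfn}
A subspace $W\subset H^0(X,T_X\otimes L)$ is \textbf{rich} at $q$ if, for some coordinates at $q$ and some trivialization of $L$, the ten fields
\[
\{1,x,y,xy,y^2\}\,\partial_y,\qquad \{1,x,y,xy,x^2\}\,\partial_x
\]
are initial terms of $W$.
\end{dfn}

\begin{prop}\label{bertini}
Let $M\subset X$ be empty or an irreducible curve, and put $X^\circ=X\setminus M$. Suppose that $X^\circ$ contains a complete curve $N$ which meets every irreducible curve of $X$ other than $M$. Suppose that $W$ is rich at every point of $X^\circ$. Then, for generic $v\in W$:
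\begin{enumerate}[(i)]
\item the zeros of $v$ in $X^\circ$ are $p$-reduced, and no point of $X^\circ$ is bad;
\item $\Delta_v\cap X^\circ$ is a reduced and irreducible curve.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be the projective space of lines in $W$.

\medskip
\noindent\textbf{Step 1: singularities.}
Let $Z\subset X^\circ\times P$ be the constructible set of pairs $(q,[v])$ such that $q$ is bad for $v$, or is a zero of $v$ which is not $p$-reduced. Fix $q$. Apply Proposition~\ref{transfer} twice, exchanging $x$ and $y$ the second time. It shows that the first condition has codimension at least $3$ in $P$. So does the second, because $W$ generates $1$-jets at $q$. Hence $\dim Z\leq\dim P-1$, which proves (i).

Moreover, the points of $P$ over which $Z$ has an infinite fiber lie in a closed set $T$ of codimension at least $2$. If $s_v$ vanishes to order at least two along a curve in $X^\circ$, then every point of this curve lies in the fiber of $Z$ over $[v]$. So, for $[v]\notin T$, we have $s_v\neq0$ and $\Delta_v\cap X^\circ$ is reduced.

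\medskip
\noindent\textbf{Step 2: the universal $p$-divisor is integral.}
Let $\D\subset X^\circ\times P$ be defined by $s_v(q)=0$. Fix $q$, let $W_q=\{v\in W:v(q)=0\}$, and write $v=e+v'$ with $v'\in W_q$ and $e$ in a fixed complement, which we identify with $T_qX$. If $A$ is the linear part of $v'$ at $q$, then $v^p(q)=A^{p-1}e$ up to terms of degree at least two in $e$. Therefore
\begin{equation}\label{quadratic}
s_v(q)=e\wedge A^{p-1}e+(\text{terms of degree at least $3$ in $e$}).
\end{equation}
The map $v'\mapsto A$ is onto the space of $2\times2$ matrices. In particular $\D$ contains no fiber $\{q\}\times P$.

Suppose that $\D=\D_1+\D_2$, with both divisors effective and nonzero. The degree of $\D_i$ on $\{q\}\times P$ is independent of $q$, hence positive. So $s_v(q)=f_1(v)f_2(v)$ for two forms of positive degree on $W$. If $f_1(v)=f_2(v)=0$, the germ of $s_v$ at $q$ is a product of two elements of $\mm_q$. As a cusp is irreducible, either $v(q)=0$ or $q$ is bad. The components of $\{f_1=f_2=0\}$ have codimension at most $2$ in $W$, while the bad set has codimension at least $3$. Hence $f_1$ and $f_2$ both vanish on $W_q$.

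By \eqref{quadratic}, the quadratic form $e\wedge A^{p-1}e$ then splits into linear factors over the field $k(W_q)$. By the Cayley--Hamilton theorem it is a nonzero multiple of $e\wedge Ae$. So $A$ has an eigenvector over $k(W_q)$. This is impossible, since the characteristic polynomial of the generic $2\times2$ matrix is irreducible. Thus $\D$ is integral.

\medskip
\noindent\textbf{Step 3: the generic fiber is irreducible.}
The projection $\D\to P$ is dominant. Otherwise its image would have codimension one and its fibers would have dimension two, so the image would lie in $T$. Let $\widetilde\D$ be the normalization of the closure of $\D$ in $X\times P$, and let $\widetilde\D\to P'\to P$ be the Stein factorization. The variety $P'$ is normal and finite over $P$. We show that $P'\to P$ is \'etale at each point $w$ lying over some $[v]\notin T$.

All components of the fibers of $\widetilde\D\to P'$ have positive dimension. The image in $X$ of a general fiber contains a curve other than $M$, so it meets $N$. By properness, the image of every fiber meets $N$. Hence the fiber over $w$ contains a curve whose image meets $X^\circ$. Since $\Delta_v\cap X^\circ$ is reduced, this fiber contains a point lying over a smooth point of $\Delta_v\cap X^\circ$.

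Near that point $\widetilde\D=\D$, and the projection to $P$ is smooth. A formal section through the point gives homomorphisms
\[
\widehat\OO_{P,[v]}\longrightarrow\widehat\OO_{P',w}\longrightarrow\widehat\OO_{P,[v]}
\]
whose composition is the identity. The second one is a surjection between domains of the same dimension, so it is an isomorphism. Thus $P'\to P$ is \'etale at $w$.

As $T$ has codimension at least two, $P'\to P$ is \'etale by the purity of the branch locus. Projective space is simply connected, so $P'=P$ (see \cite[X.3.1 and XI.1.1]{SGA1}). Therefore $k(P)$ is algebraically closed in $k(\D)$, and the general fiber of $\D\to P$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
A space generating $2$-jets is rich at every point. Apply Proposition~\ref{bertini} with $M=\emptyset$ and $N$ an ample curve, and then Proposition~\ref{count} with $t=0$. This gives (i), (ii) and (iii).

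If $X\subset\PP^N$, then $\Omega^1_X(2)$ is globally generated, being a quotient of $\Omega^1_{\PP^N}(2)$. For $m\geq4$ the sections of $\OO_X(m-2)$ generate $2$-jets. Hence so do the sections of $\Omega^1_X(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Apply Theorem~\ref{general} with $m=d+2$. Here $K_\F=\OO(d-1)$, $c_2(\PP^2)=3$, $\deg\Delta_\F=p(d-1)+d+2$ and $c_2(T_{\PP^2}(d-1))=d^2+d+1$.
\end{proof}

\subsection{Fermat surfaces: \texorpdfstring{$1$}{1}-jets do not suffice}

\begin{prop}\label{fermat}
Let $p\geq3$, and let $X\subset\PP^3$ be the surface defined by $f=\sum_{i=0}^3x_i^{p+1}$. The space $H^0(X,\Omega^1_X(3))$ generates $1$-jets, and its generic element defines a foliation with $K_\F=\OO_X(p)$ which is not $p$-closed. Every foliation with normal bundle $\OO_X(3)$ which is not $p$-closed satisfies $\Delta_\F\geq pD$ for some $D\in|\OO_X(p-2)|$.
\end{prop}

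\begin{proof}
The $1$-jets are generated because $\Omega^1_X(2)$ is globally generated. So a generic section has finitely many zeros. Some section has a $p$-reduced zero, so a generic one is not $p$-closed. Also $K_\F=K_X+N_\F=\OO_X(p)$.

We have $H^1(X,\OO_X(2-p))=0$ and $H^1(\PP^3,\Omega^1_{\PP^3}(2-p))=0$. Thus every section of $\Omega^1_X(3)$ comes from $\PP^3$. By exactness of the Koszul complex, it is given by $\omega=i_R\theta$, where $R$ is the radial field and $\theta$ is a $2$-form on $\mathbb A^4$ with linear coefficients. Put $u_i=x_i^p$, so that $df=\sum u_i\,dx_i$. Define a vector field $V$ by
\[
i_V\Omega=\theta\wedge df,\qquad \Omega=dx_0\wedge dx_1\wedge dx_2\wedge dx_3 .
\]
Then $V=A(u)x$, where the matrix $A(u)$ is linear in $u$ and has its image in the hyperplane $u^\perp$. On the cone over $X$ we have $i_Ri_V\Omega=\omega\wedge df$. Hence $V$ induces the section $v$ of $T_X(p)$ that defines $\F$.

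Every derivation kills the $u_i$, so $V^p=A(u)^px$. The characteristic polynomial of $A(u)$ on $u^\perp$ is the cubic $\det(T-A(u))/T$. Let $\gamma_2T^2+\gamma_1T+\gamma_0$ be the remainder of $T^p$ modulo this cubic. Each $\gamma_i$ is a form of degree $p-i$ in $u$. On the cone over $X$ we have $x\in u^\perp$, so
\[
A^px=\gamma_2A^2x+\gamma_1Ax+\gamma_0x .
\]
In a standard affine chart of $X$ this says $v^p=\gamma_2w+\gamma_1v$, where $w$ is the regular vector field induced by $A^2x$. Thus $\gamma_2$ divides $s_v$. Finally, $\gamma_2(x_0^p,\dots,x_3^p)$ is the $p$-th power of a form of degree $p-2$.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-divisor for foliations on Hirzebruch surfaces}\label{ruled}

Throughout this section $L=aF+bM_n$ and $W=H^0(\Sigma_n,T_{\Sigma_n}\otimes L)$. Thus $L\cdot M=a$ and $L\cdot F=b$.

\subsection{Global equations}

Choose toric coordinates $(x,z)$ in which the ruling is given by $x$ and $M=\{z=0\}$. Put $y=1/z$, so that $M_n=\{y=0\}$. Near the fiber $x=\infty$ we use $x'=1/x$ and $z'=x^nz$. The elements of $W$ are the polynomial vector fields in $(x,z)$ with poles of order at most $a$ along $x=\infty$ and at most $b$ along $M_n$. We have $z\partial_z=z'\partial_{z'}=-y\partial_y$ and $x\partial_x-nz\partial_z=-x'\partial_{x'}$. Decomposing $W$ into weight spaces for the torus, we find that it is spanned by
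\begin{equation}\label{basis}
\begin{aligned}
&x^iz^l\partial_z, && 0\leq l\leq b+2,\quad 0\leq i\leq a+n(l-1),\\
&x^iz^l\partial_x, && 0\leq l\leq b,\quad 0\leq i\leq a+nl+1,\\
&x^{a+nl+1}z^l(x\partial_x-nz\partial_z), && 0\leq l\leq b,\quad\text{when this field is polynomial.}
\end{aligned}
\end{equation}
In the chart $(x,y)$ the first two kinds become $-x^iy^{b+2-l}\partial_y$ and $x^iy^{b-l}\partial_x$.

The connected automorphism group $G$ of $\Sigma_n$ preserves $L$ and the ruling. It is transitive on $\Sigma_0$. For $n>0$ its orbits are $M$ and $\Sigma_n\setminus M$.

\begin{lemma}\label{jets}
Let $b\geq0$.
\begin{enumerate}[(i)]
\item Suppose $a+nb\geq1$ and $a+n(b-1)\geq0$, and let $q\notin M$. The fields $v\in W$ which are transverse to the ruling at $q$ and for which $q$ is bad have codimension at least $3$. If $b\geq1$, then $W$ is rich at $q$.
\item Suppose $a\geq\max(n,1)$, and let $q\in M$. The fields which are transverse to the ruling at $q$ and for which $q$ is bad have codimension at least $2$. If $b\geq1$, the fields for which $q$ is a zero or a bad point have codimension at least $2$.
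\end{enumerate}
\end{lemma}

\begin{proof}
Using $G$, we may take $q$ to be the origin of the chart $(x,y)$ in (i), and of the chart $(x,z)$ in (ii). We read off the following from \eqref{basis}. In (i), $W$ contains $\{1,x,y,xy,y^2\}\partial_y$, and also $\{1,x,y,xy,x^2\}\partial_x$ if $b\geq1$. In (ii), $W$ contains $\{1,z,xz,z^2\}\partial_z$, and also $\{1,x,z,xz,x^2\}\partial_x$ if $b\geq1$. Now apply Proposition~\ref{transfer}.
\end{proof}

\subsection{The negative section}

\begin{lemma}\label{section}
Let $0\leq a<n$ and $b\geq0$. A generic $v\in W$ has $a+2$ zeros on $M$, all $p$-reduced. The curve $M$ has multiplicity one in $\Delta_v$, and the other singular points of $\Delta_v$ on $M$ are exactly $a$ contacts.
\end{lemma}

\begin{proof}
By \eqref{basis}, every $v\in W$ is tangent to $M$:
\[
v=\big(A(x)+O(z)\big)\partial_x+\big(B(x)z+O(z^2)\big)\partial_z .
\]
Its restriction to $M$ is a section of $\OO_{\PP^1}(a+2)$, and $G$ can move a zero of this section to $x=\infty$. It therefore suffices to treat a generic element of the hyperplane of fields vanishing at that point of $M$. On this hyperplane, $A$ and $B$ are arbitrary polynomials with $\deg A\leq a+1$ and $\deg B\leq a$. So
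\[
\beta:=\frac BA=\sum_{i=1}^{a+1}\frac{\rho_i}{x-x_i},
\]
with generic $x_i$ and $\rho_i$. The quotients of the eigenvalues at the zeros of $v$ on $M$ are the $\rho_i$ and, at infinity, $-n-\sum\rho_i$. None lies in $\mathbb F_p$, so these zeros are $p$-reduced.

Away from them, divide $v$ by $v(x)$ to obtain $\partial_x+(\beta z+\gamma z^2+\cdots)\partial_z$. Its $p$-th power is $(\psi_1z+\psi_2z^2+\cdots)\partial_z$. Put $\nabla=\partial_x+\beta$. Jacobson's formula gives
\[
\psi_1=\beta^p+\partial_x^{p-1}\beta=\sum_i\frac{\rho_i^p-\rho_i}{(x-x_i)^p},\qquad
\psi_2=\nabla^{p-1}\gamma,
\]
and shows that $\nabla^p$ is multiplication by $\psi_1$. Thus $\psi_1=(R/A)^p$ for a polynomial $R$ of degree at most $a$, and every such $R$ arises from some $(\rho_i)$. Generically $R$ has $a$ simple roots, distinct from the $x_i$. At the other regular points of $v$ on $M$, the divisor $\Delta_v$ coincides locally with $M$. At a root $x_0$ of $R$, it has a contact provided that $\psi_2(x_0)\neq0$.

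For a polynomial $C$ of degree less than $a$, the field $Cz^2\partial_z$ lies in our hyperplane. Adding it to $v$ leaves $A$ and $B$ unchanged, and changes $\psi_2(x_0)$ by
\[
\ell(C)=\nabla^{p-1}(C/A)(x_0).
\]
It remains to show that $\ell$ is nonzero on polynomials of degree less than $a$. The functional $\ell$ is nonzero on $k[x]$, since $\ell(A(x-x_0)^{p-1})=(p-1)!$. It kills $A\nabla(x^j)=jAx^{j-1}+Bx^j$ for all $j\geq0$, since $\psi_1(x_0)=0$. This polynomial has degree exactly $a+j$, because $j+\sum\rho_i\neq0$. These polynomials therefore span a complement to the polynomials of degree less than $a$, which proves the claim.
\end{proof}

\subsection{Nef canonical divisor}

\begin{prop}\label{nef}
Let $a,b\geq0$, with $a\geq b$ if $n=0$. A generic $v\in W$ has only $p$-reduced zeros, and $\Delta_v$ is as described in Theorem~\ref{hirz}.
\end{prop}

\begin{proof}
Recall that $c_2(\Sigma_n)=4$.

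\medskip
\noindent\textbf{Case $b\geq1$.}
If $n=0$, then $W$ is rich everywhere, by Lemma~\ref{jets}(i) and homogeneity. Propositions~\ref{bertini} and~\ref{count} give (i).

If $n>0$, apply Proposition~\ref{bertini} to $\Sigma_n\setminus M$, with $N=M_n$. Outside $M$, the zeros of $v$ are $p$-reduced, and $\Delta_v$ is an integral curve whose other singularities are cusps.

Suppose $a\geq n$. By Lemma~\ref{jets}(ii), a generic $v$ has no zero and no bad point on the curve $M$. So if $M$ were a component of $\Delta_v$, it would have multiplicity one and would be invariant. But a generic $v$ is not tangent to $M$, since $\partial_z\in W$. Hence $\Delta_v$ is integral, and Proposition~\ref{count} gives (i).

Suppose $a<n$. By Lemma~\ref{section}, $\Delta_v=M+C$ with $C$ integral, and there are $t=a$ contacts. Proposition~\ref{count} gives the number of cusps, and the equation $2-g(C)=4-pL^2+a$ for the geometric genus. This is (ii).

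\medskip
\noindent\textbf{Case $b=0$.}
Having only $p$-reduced zeros is an open condition on $v$, as $\Sigma_n$ is proper. It holds for $A(x)\partial_x+B(x)z\partial_z$, with $A$ and $B$ generic of degrees $a+1$ and $a$, by the eigenvalue computation in Lemma~\ref{section}. So it holds generically.

A generic $v$ projects to a section of $T_{\PP^1}(a)$ with $a+2$ simple zeros. The fibers $F_1,\dots,F_{a+2}$ over these zeros are invariant, and $v$ is transverse to all other fibers. Each $F_i$ contains two zeros of $v$, which are nodes of $\Delta_v$. Hence $\Delta_v=\sum F_i+C$, where $C$ contains no $F_i$. Since $C\cdot F=\Delta_v\cdot F=2$, the curve $C$ meets $F_i$ only at these two nodes, and is smooth there.

Suppose $a\geq\max(n,1)$. By both parts of Lemma~\ref{jets}, a generic $v$ has no bad point outside the $F_i$. So the only singularities of $C$ are cusps. By Proposition~\ref{count}, there are $L\cdot\Delta_v/\iota=2a/\iota>0$ of them. The components of $C$ are pairwise disjoint, so none is a fiber. If $C$ were reducible, it would be a disjoint union of two sections and would have no cusp. Hence $C$ is irreducible. Its geometric genus satisfies $(a+2)+1-g(C)=4$. This is (iii).

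Suppose $a<n$. By Lemma~\ref{section}, $C=M+C'$, where $C'$ meets $M$ exactly at the $a$ contacts. At these points $C'$ is smooth and tangent to $M$. So $C'$ contains no fiber, and it is a section because $C'\cdot F=1$. This is (iv) for $n>0$.

Finally, if $a=n=0$, then $v=\lambda x\partial_x+\mu y\partial_y$ in suitable coordinates, and $\Delta_v$ is the toric boundary.
\end{proof}

\subsection{Canonical divisor not nef}

If $b<0$, then \eqref{basis} shows that every element of $W$ is tangent to the ruling, which is $p$-closed. With our convention $a\geq b$, this settles the case $n=0$. The remaining cases are covered by the next statement.

\begin{prop}\label{nonnef}
Let $n>0$, and let $\F$ be a foliation with $a<0\leq b$. Then either $a=-1$, or $a=-2$ and $p\mid n$. Put
\[
\mu=1+\Big\lceil\frac{p-1}{n}\Big\rceil\ \text{ if }a=-1,\qquad
\mu=1+\Big\lceil\frac{2p}{n}\Big\rceil\ \text{ if }a=-2 .
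\]
If $\F$ is not $p$-closed, then $\ord_M\Delta_\F\geq\mu\geq2$. If $b\geq1$, a generic $\F$ is not $p$-closed and $\ord_M\Delta_\F=\mu$.
\end{prop}

\begin{proof}
Some field in \eqref{basis} must be nonzero along $M$, and this gives the two possibilities for $a$. If $m=\ord_M\Delta_\F$, then
\[
0\leq(\Delta_\F-mM)\cdot M=(p+1)a+2+(m-1)n,
\]
so $m\geq\mu$. Now let $b\geq1$. By semicontinuity, it is enough to find one $v\in W$ with $\ord_Ms_v\leq\mu$.

If $n\geq p$, then $v=\partial_x+x^{p-1}z^\mu\partial_z$ belongs to $W$, and Lemma~\ref{normal} gives $\ord_Ms_v=\mu$.

If $n<p$, then $a=-1$. Put $j=\mu-1$ and $r=jn-p+1$. Then $0\leq r<n$. Also $r\neq1$, since $j,n<p$ and $p$ is prime. For $\alpha\in k$ the field
\[
v=\partial_x-z\,(x^{n-1}+\alpha x^{n-r})(x\partial_x-nz\partial_z)
\]
belongs to $W$. Under the separable substitution $x=\xi/\eta$, $z=\eta^n$ it becomes $\eta w$, where
\[
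w=\partial_\xi+(\xi^{n-1}\eta+\alpha\xi^{n-r}\eta^r)\partial_\eta ,
\qquad\text{and}\qquad s_v=n\,\eta^{p+n-1}s_w .
\]
By Jacobson's formula, the coefficient of $\alpha$ in $s_w$ is $\eta^rD^{p-1}(\xi^{n-r})$, with $D=\partial_\xi+(r-1)\xi^{n-1}$. Let
\[
E=\sum_{i=0}^{p-1}\frac1{i!}\Big(\frac{(r-1)\xi^n}{n}\Big)^i .
\]
The operators $D$ and $E^{-1}\circ\partial_\xi\circ E$ differ by a function divisible by $\xi^{p-1}$. So $D^{p-1}(\xi^{n-r})(0)$ is $(p-1)!$ times the coefficient of $\xi^{p-1}$ in $\xi^{n-r}E$. As $p-1=(n-r)+(j-1)n$, we obtain
\[
D^{p-1}(\xi^{n-r})(0)=-\frac1{(j-1)!}\Big(\frac{r-1}{n}\Big)^{j-1}\neq0 .
\]
For generic $\alpha$ we conclude that $\ord_\eta s_w\leq r$. Hence $\ord_Ms_v\leq(p+n-1+r)/n=\mu$.
\end{proof}

Propositions~\ref{nef} and~\ref{nonnef} complete the proof of Theorem~\ref{hirz}.

\begin{OBS}\normalfont
For $n=1$ we recover the multiplicity $p$ found in \cite[Section 6]{Men}; compare \cite[Theorem 5.10]{MP}. For $a=-1$, $b\geq1$, $n\geq2$ and $p\geq3$, the generic multiplicity lies strictly between $1$ and $p$. The foliations with $(a,b)=(-2,0)$ are the regular Riccati foliations studied in \cite{FMST}.
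\end{OBS}

\begin{thebibliography}{99}

\bibitem{Bru} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{FMST} T. Fassarella, W. Mendson, J. P. dos Santos and F. Touzet, \emph{Foliations with small singular set in arbitrary characteristic}, arXiv:2607.18571.

\bibitem{FM} J. P. Figueredo and W. Mendson, \emph{Non-algebraicity of foliations via reduction modulo $2$}, arXiv:2507.07277.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem{Jou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Mathematics 708, Springer, 1979.

\bibitem{Katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{Men} W. Mendson, \emph{Foliations on smooth algebraic surfaces over positive characteristic}, arXiv:2206.07076.

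\bibitem{MenJ} W. Mendson, \emph{Arithmetic aspects of the Jouanolou foliation}, arXiv:2305.06251.

\bibitem{MP} W. Mendson and J. V. Pereira, \emph{Codimension one foliations in positive characteristic}, arXiv:2207.08957.

\bibitem{Per} J. V. Pereira, \emph{Invariant hypersurfaces for positive characteristic vector fields}, J. Pure Appl. Algebra 171 (2002), 295--301.

\end{thebibliography}

\end{document}
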